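\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\hE}{\hat{\mathbb E}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\HG}{\mathcal H_G^2}
\newcommand{\SG}{\mathcal S_G^2}
\newcommand{\LG}{\mathbb L_G}
\newcommand{\one}{\mathbf 1}
\newcommand{\us}{\underline\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Infinite horizon quadratic $G$-BSDEs with irregular and weakly dissipative generators}
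\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinite horizon quadratic BSDEs driven by $G$-Brownian motion are known to be well posed when the generators are uniformly continuous in the path, locally Lipschitz in $z$, and Lipschitz and strongly dissipative in $y$. We show that either of the first two conditions can be removed and the other weakened. A counterexample shows that they cannot both be removed. In $y$ we allow non-Lipschitz dependence, arbitrary growth, and a nonlinear dissipation rate which may vanish at infinity. We also obtain a comparison theorem and a corresponding result on finite horizon.
\end{abstract}

\section{Introduction}

We consider the backward stochastic differential equation driven by a $G$-Brownian motion ($G$-BSDE)
\begin{equation}\label{eq}
Y_t=Y_T+\int_t^Tf(s,Y_s,Z_s)\,ds+\sum_{i,j=1}^d\int_t^Tg^{ij}(s,Y_s,Z_s)\,d\langle B\rangle^{ij}_s-\int_t^TZ_s\,dB_s-(K_T-K_t),
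\end{equation}
required to hold for all $0\le t\le T<\infty$. The generators grow at most quadratically in $z$, and we look for a solution with $Y$ bounded.

Under a single probability, the Lipschitz theory is due to Pardoux and Peng \cite{PP} and the quadratic theory to Kobylanski \cite{K}. Dissipative equations on the half-line were solved by Briand and Hu \cite{BH} in the Lipschitz case and by Briand and Confortola \cite{BC} in the quadratic case. Cheridito and Stadje \cite{CS} and Cheridito and Nam \cite{CN} showed that Lipschitz dependence on the path, or a bounded Malliavin derivative, makes $Z$ bounded. Shi and Yang \cite{SY} used such a bound to prove uniqueness for generators that are only continuous in $z$.

In Peng's $G$-expectation framework \cite{P}, Lipschitz equations were solved by Hu, Ji, Peng and Song \cite{HJPS,HJPS2}. Uniformly continuous generators were treated by Wang and Zheng \cite{WZ}. For generators monotone in $y$ and Lipschitz in $z$, see Li and Zhang \cite{LZ} and the references there. The quadratic case on finite horizon was settled by Hu, Lin and Soumana Hima \cite{HLS}, for generators that are both uniformly continuous in $(t,\omega)$ and locally Lipschitz in $z$. These two hypotheses are kept in the non-Markovian results on reflection \cite{CT,LLZ} and on unbounded terminal values \cite{HTW}. The related second order BSDEs \cite{STZ,PZ} do not require the solution to be quasi-continuous, which is a main difficulty here.

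On the infinite horizon, Hu and Wang \cite{HW} treated Lipschitz $G$-BSDEs. The work closest to ours is that of Lin, Sun and Wang \cite{LSW}. They proved that \eqref{eq} has a unique bounded solution if the generators are bounded at $(y,z)=(0,0)$ and are
\begin{enumerate}
\item[(a)] uniformly continuous in $(t,\omega)$, with a modulus independent of $(y,z)$;
\item[(b)] Lipschitz in $z$, with a constant of order $1+|z|+|z'|$;
\item[(c)] Lipschitz in $y$, and dissipative at a fixed linear rate.
\end{enumerate}
Kim and Park \cite{KP} have since studied strictly monotone Markovian equations, also by linearization and $G$-BMO estimates. Note that (a) excludes a term $\theta_t|z|^2$ unless $\theta$ is constant, (b) excludes $\sqrt{|z|}$, and (c) excludes $-y^3$.

Our main result, Theorem \ref{main}, improves the theorem of \cite{LSW} in three ways. First, under a weak form of (a), condition (b) can be replaced by continuity and quadratic growth. Second, under a weak form of (b), condition (a) can be dropped: the generators need only belong to the usual space of integrands, and no convexity or Markovian structure is required. Third, in both cases (c) is replaced by continuity, a barrier condition and a qualitative dissipativity condition. Theorem \ref{counter} shows that uniqueness can fail when neither weak form holds. Throughout, $G$ is non-degenerate and solutions are bounded.

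The only existence theorem for $G$-BSDEs that we use is the Lipschitz one. We compare solutions under a probability for which one of the processes $K$ is constant. Such measures appear in Hu and Ji \cite{HJ} and correspond to the minimality condition of \cite{STZ}. The comparison rests on an exponential test function in the spirit of \cite{BM,K}. For generators regular in the path, we construct approximate solutions with bounded $Z$, following the idea of \cite{CS,CN,SY}. For generators irregular in the path, we approximate monotonically from both sides and use an exponential change of variable, as in \cite{K}. Monotone limits need not be quasi-continuous, and the main new step is to prove that the two limits coincide (Proposition \ref{rough}).

Section \ref{s2} fixes the setting. Section \ref{s3} contains the estimates and comparison principles. Finite horizon equations are solved in Section \ref{s4}, and infinite horizon equations in Section \ref{s5}.

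\section{Preliminaries}\label{s2}

We use the following notation.
\begin{itemize}
\item $\mathbb S(d)$ is the space of symmetric $d\times d$ matrices.
\item $\Omega=C_0([0,\infty);\R^d)$, with canonical process $B$ and natural filtration $(\cF_t)$.
\item $\|\omega\|_t=\max_{s\le t}|\omega_s|$, and $\|\cdot\|_\infty$ is the quasi-sure supremum norm.
\item $C$ is a constant that may change from line to line.
\end{itemize}

\subsection{$G$-expectation and $G$-stochastic integrals}

Let $G(A)=\frac12\max_{a\in\Gamma}\tr[aA]$, where $\Gamma\subset\mathbb S(d)$ is compact and convex and $\us^2I_d\le a\le\bar\sigma^2I_d$ on $\Gamma$, with $\us>0$. Let $\hE$ and $\hE_t$ be the $G$-expectation and the conditional $G$-expectation \cite{P}. The space $\LG^p(\Omega_T)$ is the completion of the space $L_{ip}(\Omega_T)$ of bounded Lipschitz cylinder functions under $\hE[|\cdot|^p]^{1/p}$, and $\LG^p(\Omega)$ is defined likewise. The spaces $\HG(0,T)$ and $\SG(0,T)$ are the usual completions of the step processes and of the cylinder processes, under the norms $\hE[\int_0^T|\cdot|^2ds]^{1/2}$ and $\hE[\sup_{s\le T}|\cdot|^2]^{1/2}$ respectively. We use the same symbols for vector-valued processes.

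Let $\cP$ be the set of all Borel probabilities $P$ with $\E^P\le\hE$ on $L_{ip}(\Omega)$. It is weakly compact, and $\hE=\sup_{P\in\cP}\E^P$ on $\LG^1(\Omega)$; see \cite{DHP} and \cite[Section 2]{HTW}. This formula extends $\hE$ to nonnegative Borel functions. Under each $P\in\cP$, the process $B$ is a martingale, $d\langle B\rangle_t=a_t\,dt$ with $a_t\in\Gamma$, and $G$-It\^o integrals are It\^o integrals. We write ``q.s.'' for ``$P$-a.s.\ for all $P\in\cP$'' and ``a.e.'' for ``$dt\otimes P$-a.e.\ for all $P\in\cP$''. Integrals against $ds$ and $d\langle B\rangle$ are taken pathwise.

We need four standard facts.
\begin{enumerate}
\item[(F1)] If $X_n\in\LG^1(\Omega)$ and $X_n\downarrow0$ q.s., then $\hE[X_n]\downarrow0$. Bounded $\|\cdot\|_T$-continuous functions belong to $\LG^p(\Omega_T)$. See \cite{DHP}.

\item[(F2)] If $Z\in\HG(0,T)$, then $\hE[\int_0^T|Z_s|^2\one_{|Z_s|>n}ds]\to0$. This follows by approximation with bounded step processes from
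\begin{equation}\label{tail}
|z|^2\one_{|z|>n}\le4|z-z'|^2+4|z'|^2\one_{|z'|>n/2}.
\end{equation}

\item[(F3)] If $\eta\in\HG(0,T)$ is $\mathbb S(d)$-valued, then $\int_0^\cdot(\tr[a_s\eta_s]-2G(\eta_s))ds$ is a nonincreasing $G$-martingale \cite{P}. If $K$ is a nonincreasing $G$-martingale with $K_0=0$ and $K_T\in\LG^2(\Omega_T)$, then so is $\int_0^\cdot X\,dK$ for every bounded nonnegative $X\in\SG(0,T)$ \cite[Lemma 3.4]{HJPS}.

\item[(F4)] A bounded continuous function of finitely many elements of $\HG(0,T)$ belongs to $\HG(0,T)$. So does a bounded progressive process $\theta(t,\omega)$ that is uniformly continuous in $\omega$ for $\|\cdot\|_t$, uniformly in $t$.
\end{enumerate}
For the last assertion, take a finite $\eps$-net $(x_j)$ of a compact set carrying mass at least $1-\eps$ under every $P\in\cP$. With $\varphi_j(t)=(2\eps-\|B-x_j\|_t)^+$, the processes $\sum_j\theta(t,x_j)\varphi_j(t)/(\eps\vee\sum_j\varphi_j(t))$ lie in $\HG(0,T)$ and converge to $\theta$ as $\eps\to0$.

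\subsection{Generators and $G$-BSDEs}

A \emph{generator} is a progressively measurable map
\[
F=(f,g):[0,\infty)\times\Omega\times\R\times\R^d\to\R\times\mathbb S(d).
\]
For $a\in\Gamma$ and processes $Y,Z$, put
\[
F^a=f+\tr[ag],\qquad F[Y,Z]_s=F^{a_s}(s,Y_s,Z_s).
\]
Thus $\max_{a\in\Gamma}F^a=f+2G(g)$. Let $|F|$ be $c_G:=1+d^2\bar\sigma^2$ times the largest absolute value of an entry of $F$, so that $|F^a|\le|F|$.

Let $\mathfrak S_G^2(0,T)$ consist of the $(Y,Z,K)$ such that $Y\in\SG(0,T)$, $Z\in\HG(0,T)$, and $K$ is a nonincreasing $G$-martingale with $K_0=0$ and $K_T\in\LG^2(\Omega_T)$. A \emph{solution on $[0,T]$ with data $(\xi,F)$} is an element of $\mathfrak S_G^2(0,T)$ satisfying
\begin{equation}\label{fin}
dY_s=-F[Y,Z]_s\,ds+Z_s\,dB_s+dK_s,\qquad Y_T=\xi.
\end{equation}
A solution of \eqref{eq} is required to lie in $\mathfrak S_G^2(0,\infty)=\bigcap_T\mathfrak S_G^2(0,T)$. A solution is called \emph{bounded} if $Y$ is bounded by a constant.

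\begin{theorem}[\cite{HJPS,HJPS2}]\label{lip}
Let $\xi\in\LG^1(\Omega_T)$ be bounded. Let $F$ be bounded and uniformly Lipschitz in $(y,z)$, with $F(\cdot,y,z)\in\HG(0,T)$ for all $(y,z)$. Then \eqref{fin} has a unique solution, and it is bounded.
\end{theorem}

Our standing hypothesis is the following.

\begin{assumption}\label{H}
For all $T,R>0$:
\begin{enumerate}
\item[(H1)] $F(\cdot,y,z)\in\HG(0,T)$ for each $(y,z)$.
\item[(H2)] There is $L$ such that $|F(t,\omega,y,z)|\le L(1+|z|^2)$ for $t\le T$ and $|y|\le R$. The functions $F(t,\omega,\cdot,\cdot)$, $(t,\omega)\in[0,T]\times\Omega$, are equicontinuous on compact sets.
\item[(H3)] $F^a$ is nonincreasing in $y$ for each $a\in\Gamma$.
\end{enumerate}
\end{assumption}

It will be combined with \emph{one} of the next two conditions. Each means that for all $T,R,\eps>0$ there is $L$ such that the inequality holds whenever $t\le T$ and $|y|\le R$:
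\begin{align}
|F(t,\omega,y,z)-F(t,\omega',y,z)|&\le\eps+L(1+|z|)\|\omega-\omega'\|_t,\tag{A}\\
|F(t,\omega,y,z)-F(t,\omega,y,z')|&\le\eps+L(1+|z|+|z'|)|z-z'|.\tag{B}
\end{align}
They are weaker than (a) and (b) respectively. Condition (A) is a path-dependent version of the usual structure condition for viscosity solutions \cite{CIL}.

\section{A priori estimates and comparison principles}\label{s3}

\begin{definition}
A \emph{triple of size $L$} on $[0,T]$ is an element $(Y,Z,K)$ of $\mathfrak S_G^2(0,T)$ such that
\[
dY_s=-\alpha_s\,ds+Z_s\,dB_s+dK_s,\qquad |Y|\le L,\qquad|\alpha|\le L(1+|Z|^2),
\]
for a progressive process $\alpha$, called its \emph{driver}. It is a \emph{subsolution} for $F$ if $\alpha\le F[Y,Z]$ a.e., and a \emph{supersolution} if $\alpha\ge F[Y,Z]$ a.e.
\end{definition}

Triples on $[t_0,T]$ are defined in the same way, with $K=0$ on $[0,t_0]$. We often denote a triple by its first component. Under (H2), every bounded solution is a triple.

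\subsection{Some basic lemmas}

\begin{lemma}\label{opt}
Let $K$ be a nonincreasing $G$-martingale, $P\in\cP$, and $\tau\le T$ an $(\cF_t)$-stopping time with finitely many values. Then there is $Q\in\cP$ such that $Q=P$ on $\cF_\tau$ and $K_T=K_\tau$ $Q$-a.s.
\end{lemma}

\begin{proof}
First let $\tau=t$ be constant. The functional $p(X)=\E^P[\hE_t[X]]$ on $\LG^1(\Omega)$ is sublinear, $p\le\hE$, and $p(K_T-K_t)=0$. By the Hahn--Banach theorem there is a linear $\ell\le p$ with $\ell(K_T-K_t)=0$. It is positive and $\ell(1)=1$. By (F1) and the Daniell--Stone theorem, $\ell=\E^Q$ on $L_{ip}(\Omega)$ for some $Q\in\cP$. By density the equality holds on $\LG^1(\Omega)$, so $K_T=K_t$ $Q$-a.s. Since $p(\pm X)=\pm\E^P[X]$ for $X\in L_{ip}(\Omega_t)$, we have $Q=P$ on $\cF_t$.

In general, let $Q_i$ be the measure obtained for the value $t_i$ of $\tau$, and put $Q=\sum_iQ_i(\,\cdot\cap\{\tau=t_i\})$. It remains to check that $Q\in\cP$. For $X\in L_{ip}(\Omega)$ and $0\le\varphi\in L_{ip}(\Omega_t)$ we have $\hE[\varphi(X-\hE_t[X])]=0$. Hence $\E^{P'}[X|\cF_t]\le\hE_t[X]$ for all $P'\in\cP$. In particular $(\hE_t[X])_t$ is a $P$-supermartingale, and
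\[
\E^Q[X]\le\sum_i\E^P\big[\one_{\tau=t_i}\hE_{t_i}[X]\big]\le\hE[X].\qedhere
\]
\end{proof}

Given $L$, fix $k>0$ with
\begin{equation}\label{k}
\tfrac12\us^2k^2\ge3kL+2L^2\us^{-2}+1.
\end{equation}
For a triple of size $L$, put $\psi=e^{k(L-Y)}\in[1,e^{2kL}]$. As $K$ is nonincreasing, It\^o's formula under any $P\in\cP$ gives
\begin{equation}\label{psi}
d\psi\ge\psi\big(\tfrac12\us^2k^2|Z|^2-kL(1+|Z|^2)\big)ds-k\psi Z\,dB.
\end{equation}
The next estimates are standard; compare \cite{PZ,HLS}.

\begin{lemma}\label{apriori}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be triples of size $L$. For $p\ge1$, $P\in\cP$ and any stopping time $\tau\le T$,
\begin{gather}
\hE\Big[\Big(\int_0^T|Z|^2ds\Big)^p+|K_T|^p\Big]\le C_p,\label{mom}\\
\E^P\int_\tau^T|Z-Z'|^2ds\le C\,\E^P\Big[\sup_{[\tau,T]}|Y-Y'|^2\Big]^{1/2}.\label{dz}
\end{gather}
The constants depend only on $L,T,G$ and $p$.
\end{lemma}

\begin{proof}
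By \eqref{psi}, $\int_0^t|Z|^2ds\le C+k\int_0^t\psi Z\,dB$. Localization and the Burkholder--Davis--Gundy inequality bound the moments of $\int_0^T|Z|^2ds$. The equation then bounds those of $K_T$. For $U=Y-Y'$, It\^o's formula gives
\[
\us^2\E^P\int_\tau^T|Z-Z'|^2ds\le\E^P[U_T^2]+2\E^P\Big[\sup_{[\tau,T]}|U|\Big(\int_0^T(|\alpha|+|\alpha'|)ds+|K_T|+|K_T'|\Big)\Big].
\]
Now use \eqref{mom}, $|U|\le2L$ and the Cauchy--Schwarz inequality.
\end{proof}

The following lemma replaces linearization. The point is that $C$ does not depend on $\lambda$.

\begin{lemma}\label{expo}
Let $(Y,Z,K)$ be a triple of size $L$, $Q\in\cP$, and $\tau\le T$ a stopping time. Let $U$ be a continuous $Q$-semimartingale on $[\tau,T]$ with $U^+\le N$ for a constant $N$. Suppose that $dU=-b\,ds+V\,dB+dA$, where $A$ is nondecreasing, and that
\[
b\le\rho+L(1+|Z|+|V|)|V|\quad\text{on }\{U>0\}
\]
for a process $\rho\ge0$. Then there are $C,\lambda_0$, depending only on $L,T,G$, such that
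\[
\E^Q\big[e^{\lambda U_\tau^+}\big]\le C\,\E^Q\Big[e^{\lambda U_T^+}+\lambda e^{\lambda N}\int_\tau^T\rho\,ds\Big]\qquad\text{for all }\lambda\ge\lambda_0.
\]
\end{lemma}

\begin{proof}
Replace $V$ by $V\one_{U>0}$. Tanaka's formula gives
\[
dU^+\ge-\big(\rho+L(1+|Z|+|V|)|V|\big)ds+V\,dB.
\]
Put $c=\frac12\us^2k^2e^{2kL}$, $X_s=\lambda U_s^++\psi_s+cs$ and $W=\lambda V-k\psi Z$. By \eqref{psi}, $de^X\ge e^X(J\,ds+W\,dB)$ with
\[
J=\tfrac12\us^2|W|^2+\big(\tfrac12\us^2k^2-kL\big)\psi(1+|Z|^2)-\lambda L(1+|Z|+|V|)|V|-\lambda\rho.
\]
Since $\lambda|V|\le|W|+k\psi|Z|$ and $\psi\ge1$,
\[
\lambda L(1+|Z|)|V|\le\tfrac14\us^2|W|^2+(2L^2\us^{-2}+2kL)\psi(1+|Z|^2).
\]
For $\lambda\ge\lambda_0:=\max\{8L\us^{-2},2Lk^2e^{4kL}\}$ we also have
\[
\lambda L|V|^2\le2L\lambda^{-1}(|W|^2+k^2\psi^2|Z|^2)\le\tfrac14\us^2|W|^2+|Z|^2.
\]
So $J\ge-\lambda\rho$ by \eqref{k}. As $X$ is bounded, localization gives
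\[
\E^Q[e^{X_\tau}]\le\E^Q\Big[e^{X_T}+\lambda\int_\tau^Te^X\rho\,ds\Big].
\]
The claim follows from $0\le X-\lambda U^+\le e^{2kL}+cT$.
\end{proof}

\subsection{Comparison and stability}

\begin{proposition}\label{max}
Let $(Y^l,Z^l,K^l)$, $l=1,2$, be triples on $[t_0,T]$ with drivers $\alpha^l$. Let $v\ge0$ be adapted with absolutely continuous paths, and put $U=Y^1-Y^2-v$. Suppose that $U_T\le0$ and that, for some $L\ge0$,
\[
\alpha^1-\alpha^2+v'\le LU+L(1+|Z^1|+|Z^2|)|Z^1-Z^2|\quad\text{a.e.\ on }\{U>0\}.
\]
Then $U\le0$ on $[t_0,T]$ q.s.
\end{proposition}

\begin{proof}
Fix $t\in[t_0,T]$ and $P\in\cP$. Take $Q$ from Lemma \ref{opt} for $K^1$ and $\tau=t$. Under $Q$, Lemma \ref{expo} applies on $[t,T]$ to $e^{Ls}U_s$ and the triple $Y^1$, with $V=e^{Ls}(Z^1-Z^2)$, $dA=-e^{Ls}dK^2$, $\rho=0$ and a larger constant. Hence $\E^P[e^{\lambda U_t^+}]=\E^Q[e^{\lambda U_t^+}]\le C$ for all large $\lambda$. This forces $U_t\le0$ $P$-a.s.
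\end{proof}

Given $F$, call a triple $(Y,Z,K)$ \emph{tame} if $Z$ is bounded or $F$ satisfies (B). Under (H2), for a tame triple and any $\eps,R>0$ there is $L$ such that
\begin{equation}\label{tame}
|F(s,y,z)-F(s,y,Z_s)|\le\eps+L(1+|z|+|Z_s|)|z-Z_s|,\qquad|y|\le R,\ z\in\R^d.
\end{equation}
Indeed, let $Z$ be bounded. By equicontinuity there is $\delta>0$ such that the left side is at most $\eps$ when $|z-Z_s|\le\delta$. By quadratic growth it is at most $C_\delta|z-Z_s|^2$ otherwise.

\begin{proposition}\label{comp}
Let Assumption \ref{H} hold. Let $Y^1$ be a subsolution and $Y^2$ a supersolution on $[0,T]$, both bounded by $R$, and let at least one of them be tame. Let $v\ge0$ be an absolutely continuous function such that $Y_T^1-Y_T^2\le v(T)$ and
\begin{equation}\label{v}
F^a(t,y,z)-F^a(t,y',z)\le-v'(t)\quad\text{whenever }a\in\Gamma,\ |y|,|y'|\le R,\ y-y'>v(t).
\end{equation}
Then $Y^1-Y^2\le v$. In particular, $Y_T^1\le Y_T^2$ implies $Y^1\le Y^2$.
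\end{proposition}

\begin{proof}
On $\{Y^1-Y^2>v\}$, \eqref{v} and \eqref{tame} give
\begin{align*}
\alpha^1-\alpha^2&\le\big(F[Y^1,Z^1]-F[Y^2,Z^1]\big)+\big(F[Y^2,Z^1]-F[Y^2,Z^2]\big)\\
&\le-v'+\eps+L(1+|Z^1|+|Z^2|)|Z^1-Z^2|.
\end{align*}
Apply Proposition \ref{max} with $v(t)+\eps(T-t)$ and let $\eps\to0$. By (H3), $v=0$ satisfies \eqref{v}.
\end{proof}

\begin{lemma}\label{closed}
Let (H2) hold. Let $(Y^n,Z^n,K^n)$ be triples of a common size, with drivers $\alpha^n$, such that $Y^n\to Y$ in $\SG(0,T)$. Suppose that for each $N$,
\[
\big(\alpha^n-F[Y^n,Z^n]\big)\one_{|Z^n|\le N}\to0\quad\text{uniformly}.
\]
Then $Y$ is the first component of a bounded solution with data $(Y_T,F)$.
\end{lemma}

\begin{proof}
By \eqref{dz}, $Z^n$ converges to some $Z$ in $\HG(0,T)$. Put $\Delta_n=|Y^n-Y|+|Z^n-Z|$ and fix $N\ge1$, $\eps>0$. By equicontinuity and the hypothesis, there is $\delta\in(0,1]$ such that $|\alpha^n-F[Y,Z]|\le\eps$ on $\{|Z|\le N,\ \Delta_n\le\delta\}$ for large $n$. Using quadratic growth on the complement, we obtain
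\[
|\alpha^n-F[Y,Z]|\le\eps+C_{N,\delta}\Delta_n^2+C|Z|^2\one_{|Z|>N}.
\]
By (F2), $\hE[\int_0^T|\alpha^n-F[Y,Z]|ds]\to0$. Therefore $K_t^n$ converges in $\LG^1$ to
\[
K_t:=Y_t-Y_0+\int_0^tF[Y,Z]\,ds-\int_0^tZ\,dB.
\]
By \eqref{mom} it also converges in $\LG^2$. Since conditional $G$-expectations are contractions on $\LG^1$, the limit $K$ is a nonincreasing $G$-martingale.
\end{proof}

\section{Quadratic $G$-BSDEs on finite horizon}\label{s4}

Fix $T>0$. We first treat a model case of each of (A) and (B), and then pass to the general case.

\subsection{Generators Lipschitz in the path}

\begin{proposition}\label{grad}
Let $\zeta$ be a bounded random variable, and let $\Phi$ be a bounded generator that is uniformly Lipschitz in $(y,z)$. Suppose that for some $L,N>0$,
\begin{gather*}
|\zeta(\omega)-\zeta(\omega')|\le L\|\omega-\omega'\|_T,\\
|\Phi(t,\omega,y,z)-\Phi(t,\omega',y,z)|\le L(1+|z|\wedge N)\|\omega-\omega'\|_t,\\
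\Phi^a(t,\omega,y,z)-\Phi^a(t,\omega,y',z)\le L(y-y')\quad\text{for }y\ge y',\ a\in\Gamma.
\end{gather*}
Then the solution with data $(\zeta,\Phi)$ satisfies $|Z|\le N_0$ a.e., where $N_0$ depends only on $L,T,G$.
\end{proposition}

\begin{proof}
The solution exists by (F1), (F4) and Theorem \ref{lip}. Let $m(s)$ be the least constant that bounds $|Z|\wedge N$ a.e.\ on $[s,T]$. Then $m$ is nonincreasing and $|Z_s|\wedge N\le m(s)$ a.e. Define the positive decreasing function $\ell$ by
\begin{equation}\label{ell}
-\ell'=L\ell+L(1+m),\qquad\ell(T)=L.
\end{equation}

\emph{Step 1: dependence of $Y_t$ on the path.} Fix $t$ and $x\in\Omega$. Let $B^x$ be the path equal to $x$ on $[0,t]$ and to $x_t+B_s-B_t$ for $s\ge t$. The data $\zeta(B^x)$ and $\Phi(s,B^x,y,z)$ are functionals of the $G$-Brownian motion $B_{t+\cdot}-B_t$. Solve the corresponding equation on the canonical space over $[0,T-t]$ and compose the solution with this shift. The composition intertwines $\hE_s$ and $\hE_{t+s}$. So we get a solution $(Y^x,Z^x,K^x)$ on $[t,T]$ for these data, whose initial value $u(t,x):=Y_t^x$ is a constant. This constant is bounded uniformly in $x$.

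Put $D=\|B-x\|_t$, so that $\|B-B^x\|_T=D$. On $\{Y\ge Y^x\}$ the drivers satisfy
\[
\alpha-\alpha^x\le L(1+m)D+L(Y-Y^x)+C|Z-Z^x|,
\]
where the difference in the path variable is evaluated at $(Y,Z)$. The symmetric inequality holds on $\{Y^x\ge Y\}$. By \eqref{ell}, Proposition \ref{max} applies in both directions with $v=D\ell$. Hence
\begin{equation}\label{ux}
|Y_t-u(t,x)|\le\ell(t)\|B-x\|_t\quad\text{q.s.}
\end{equation}

\emph{Step 2: the bound on $Z$.} Fix $P\in\cP$, $s<t$, and a bounded $\cF_s$-measurable vector $\nu$. For $\delta>0$, let $X$ be the first term of a fixed dense sequence in $\Omega$ with $\|X-B_{\cdot\wedge s}\|_t<\delta$. Both $u(t,X)$ and $Y_s$ are $\cF_s$-measurable, so
\[
\E^P[(Y_t-Y_s)\,\nu\cdot(B_t-B_s)]=\E^P[(Y_t-u(t,X))\,\nu\cdot(B_t-B_s)].
\]
By \eqref{ux}, $|Y_t-u(t,X)|\le\ell(s)(\delta+\max_{[s,t]}|B-B_s|)$. Letting $\delta\to0$ and using Doob's inequality conditionally on $\cF_s$, we find
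\[
\E^P[(Y_t-Y_s)\,\nu\cdot(B_t-B_s)]\le4d\bar\sigma^2\ell(s)(t-s)\E^P|\nu|.
\]
Sum this inequality over a partition of $[s,t]$ and let the mesh tend to zero. The finite variation part of $Y$ has square integrable total variation, so its contribution vanishes. Therefore
\[
\E^P\int_s^t\nu\cdot a_rZ_r\,dr\le4d\bar\sigma^2\ell(s)\,\E^P\int_s^t|\nu|\,dr.
\]
By addition and density, this holds on $[s,T]$ for all bounded progressive processes $\nu$. It follows that $|Z|\le C_1\ell(s)$ a.e.\ on $[s,T]$, where $C_1=4d\bar\sigma^2\us^{-2}$. In particular $m\le C_1\ell$. Now \eqref{ell} and Gronwall's lemma bound $\ell(0)$ in terms of $L,T,G$, and $|Z|\le C_1\ell(0)$.
\end{proof}

\subsection{Generators locally Lipschitz in $(y,z)$}

\begin{proposition}\label{rough}
Let $\xi\in\LG^1(\Omega_T)$ be bounded. Let $\Phi$ satisfy (H1), (H3) and, for all values of the arguments with $t\le T$,
\begin{equation}\label{reg}
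\begin{gathered}
|\Phi(t,y,z)|\le L(1+|z|^2),\qquad|\Phi(t,y,z)-\Phi(t,y',z)|\le L(1+|z|^2)|y-y'|,\\
|\Phi(t,y,z)-\Phi(t,y,z')|\le L(1+|z|+|z'|)|z-z'|.
\end{gathered}
\end{equation}
Then there is a bounded solution with data $(\xi,\Phi)$.
\end{proposition}

\begin{proof}
\emph{Step 1: upper and lower approximations.} Put $\gamma=4L\us^{-2}$, $\chi_n(z)=(2-|z|/n)^+\wedge1$ and $q(z)=(0,\frac12zz^\top)\in\R\times\mathbb S(d)$. Define
\[
\overline\Phi_n=\chi_n\Phi+(1-\chi_n)\gamma q,\qquad\underline\Phi_n=\chi_n\Phi-(1-\chi_n)\gamma q.
\]
For $|z|\ge1$ we have $|\Phi^a|\le\gamma q^a$. Hence $\overline\Phi{}_n^a\downarrow\Phi^a$ and $\underline\Phi{}_n^a\uparrow\Phi^a$. These generators satisfy (H1), (H3) and \eqref{reg} with a constant independent of $n$, because $|\nabla\chi_n|\le n^{-1}\one_{|z|\le2n}$.

Each of them has the form $cq+H$, where $c=\pm\gamma$ and $H=\chi_n(\Phi-cq)$ is bounded and Lipschitz in $(y,z)$. Put $u(t)=\|\xi\|_\infty+L(T-t)$ and $h(y)=e^{cy}/c$, an increasing function. Let $p$ be the projection onto $h([-u(0),u(0)])$. The generator
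\[
\tilde H(t,y,z)=c\,p(y)\,H\Big(t,h^{-1}(p(y)),\frac z{c\,p(y)}\Big)
\]
is bounded and Lipschitz. Let $(\tilde Y,\tilde Z,\tilde K)$ be the solution with data $(h(\xi),\tilde H)$.

By (H3), $\Phi^a(t,u(t),0)\le L$ and $\Phi^a(t,-u(t),0)\ge-L$. So $(h(u),0,0)$ is a supersolution and $(h(-u),0,0)$ is a subsolution for $\tilde H$. Proposition \ref{max} gives $h(-u)\le\tilde Y\le h(u)$. By It\^o's formula and (F3),
\[
\Big(h^{-1}(\tilde Y),\ \frac{\tilde Z}{c\tilde Y},\ \int_0^\cdot\frac{d\tilde K}{c\tilde Y}\Big)
\]
is a solution with data $(\xi,cq+H)$, bounded by $u(0)$.

Denote the solutions for $\overline\Phi_n$ and $\underline\Phi_n$ by $(Y^n,Z^n,K^n)$ and $(\underline Y^n,\underline Z^n,\underline K^n)$. They are triples of a common size. By Proposition \ref{comp},
\[
\underline Y^n\le\underline Y^{n+1}\le Y^{n+1}\le Y^n.
\]
Thus $W^n:=Y^n-\underline Y^n$ is nonnegative and nonincreasing in $n$.

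In Steps 2 and 3, fix $P\in\cP$ and a stopping time $\tau\le T$ of the $P$-augmented filtration. We show that $\inf_nW_\tau^n=0$ $P$-a.s.

\emph{Step 2: uniform integrability along optimal measures.} Discretize $\tau$ from above and modify it on a $P$-null set. By continuity of paths, this gives $(\cF_t)$-stopping times $\tau_n\le T$ with finitely many values such that
\begin{equation}\label{taun}
\E^P\big[|Y^j_{\tau_n}-Y^j_\tau|+|W^j_{\tau_n}-W^j_\tau|\big]\le1/n\qquad\text{for }j\le n.
\end{equation}
Let $Q_n$ be given by Lemma \ref{opt} for $K^n$, $P$ and $\tau_n$. We claim that
\begin{equation}\label{ui}
\lim_{n\to\infty}\E^{Q_n}\int_{\tau_n}^T|Z^n|^2\one_{|Z^n|>n}\,ds=0.
\end{equation}

Put $\delta_j=\E^P[Y_\tau^j-\inf_iY_\tau^i]+2/j$, so that $\delta_j\to0$. For $n>j$, let
\[
U=Y^j-Y^n\ge0,\qquad V=Z^j-Z^n,\qquad S=1+|Z^j|+|Z^n|.
\]
Since $Q_n=P$ on $\cF_{\tau_n}$, \eqref{taun} gives $\E^{Q_n}[U_{\tau_n}]\le\delta_j$. Under $Q_n$, the process $K^n$ is constant on $[\tau_n,T]$. Moreover $K^j$ is nonincreasing and $\overline\Phi{}_j^a\ge\overline\Phi{}_n^a$. So on $[\tau_n,T]$, by \eqref{reg} for $\overline\Phi_n$,
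\[
dU\le C(S^2U+S|V|)\,ds+V\,dB,
\]
with $C$ independent of $j$ and $n$. Consequently
\begin{align*}
d\log\Big(1+\frac U{\delta_j}\Big)&\le\Big(CS^2+\frac{CS|V|}{U+\delta_j}-\frac{\us^2|V|^2}{2(U+\delta_j)^2}\Big)ds+\frac{V\,dB}{U+\delta_j}\\
&\le C'S^2\,ds+\frac{V\,dB}{U+\delta_j}.
\end{align*}
Stop at the first time in $[\tau_n,T]$ at which $U\ge\sqrt{\delta_j}$, or at $T$ if there is none. Taking expectations and using \eqref{mom} and $\log(1+x)\le x$, we obtain
\[
Q_n\Big(\sup_{[\tau_n,T]}U\ge\sqrt{\delta_j}\Big)\le\frac C{\log(1+\delta_j^{-1/2})}.
\]
Since $U$ is uniformly bounded, \eqref{dz} now yields
\[
\eta_j:=\sup_{n>j}\E^{Q_n}\int_{\tau_n}^T|Z^j-Z^n|^2ds\longrightarrow0\qquad\text{as }j\to\infty.
\]
By \eqref{tail}, and (F2) for the fixed process $Z^j$, the upper limit in \eqref{ui} is at most $4\eta_j$. This proves \eqref{ui}.

\emph{Step 3: the two limits agree at $\tau$.} Under $Q_n$, on $[\tau_n,T]$, we have $dW^n=-b\,ds+V\,dB-d\underline K^n$, where now $V=Z^n-\underline Z^n$. By (H3) and \eqref{reg},
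\begin{align*}
b&=(\overline\Phi_n-\underline\Phi_n)[Y^n,Z^n]+\underline\Phi_n[Y^n,Z^n]-\underline\Phi_n[\underline Y^n,\underline Z^n]\\
&\le\gamma\bar\sigma^2|Z^n|^2\one_{|Z^n|>n}+C(1+|Z^n|+|V|)|V|.
\end{align*}
Also $W_T^n=0$ and $W^n\le2u(0)$. Lemma \ref{expo} and \eqref{ui} give
\[
\limsup_{n\to\infty}\E^P\big[e^{\lambda W^n_{\tau_n}}\big]=\limsup_{n\to\infty}\E^{Q_n}\big[e^{\lambda W^n_{\tau_n}}\big]\le C\qquad\text{for all }\lambda\ge\lambda_0.
\]
By \eqref{taun}, $W^n_{\tau_n}\to\inf_iW^i_\tau$ in $L^1(P)$. As $C$ does not depend on $\lambda$, this limit vanishes $P$-a.s.

\emph{Step 4: convergence.} Fix $P\in\cP$ and $r>0$. The stopping times $\vartheta_n=\inf\{t:W_t^n\ge r\}\wedge T$ increase to a stopping time $\tau$. On the event that $\max_tW_t^n\ge r$ for all $n$, we have $W^j_{\vartheta_n}\ge W^n_{\vartheta_n}\ge r$ for $n\ge j$. On this event, therefore, $W_\tau^j\ge r$ for all $j$. By Step 3 the event is $P$-null.

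Thus $\max_tW_t^n\downarrow0$ q.s., and (F1) shows that $W^n\to0$ in $\SG(0,T)$. Since $0\le Y^j-Y^n\le W^j$ for $n\ge j$, the sequence $(Y^n)$ converges in $\SG(0,T)$. Lemma \ref{closed} completes the proof.
\end{proof}

\subsection{General case}

\begin{theorem}\label{finite}
Let Assumption \ref{H} hold and let $\xi$ be bounded. Suppose that either
\begin{enumerate}
\item[(i)] (A) holds and $\xi$ is uniformly continuous for $\|\cdot\|_T$, or
\item[(ii)] (B) holds and $\xi\in\LG^1(\Omega_T)$.
\end{enumerate}
Then \eqref{fin} has a unique bounded solution $(Y,Z,K)$. Moreover, for each $\delta>0$ there are a tame subsolution $Y^-$ and a tame supersolution $Y^+$ such that
\begin{equation}\label{sand}
Y-\delta\le Y^-\le Y\le Y^+\le Y+\delta.
\end{equation}
\end{theorem}

\begin{proof}
Suppose a solution satisfying \eqref{sand} has been found. By Proposition \ref{comp}, any bounded solution lies between $Y^-$ and $Y^+$. So $Y$ is unique, and $Z$ and $K$ are determined by its semimartingale decomposition. It remains to construct such a solution.

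\emph{Step 1: truncation in $y$.} Put $u(t)=\|\xi\|_\infty+(T-t)\sup_{[0,T]\times\Omega}|F(\cdot,0,0)|$. By (H3), $(u,0,0)$ is a tame supersolution and $(-u,0,0)$ is a tame subsolution. So every bounded solution satisfies $|Y|\le u(0)$. The same is true if $y$ is replaced in $F$ by its projection onto $[-u(0)-1,u(0)+1]$. For $\delta\le1$, the processes in \eqref{sand} stay in this interval. We may therefore work with the truncated generator. The bounds and moduli in (H2), and in (A) or (B), are then uniform over $y\in\R$.

\emph{Step 2: reduction to approximate solutions.} Call a tame triple $(Y^\eps,Z^\eps,K^\eps)$ an \emph{$\eps$-solution} if $|Y_T^\eps-\xi|\le\eps$ and
\begin{equation}\label{epssol}
F[Y^\eps+\eps,Z^\eps]-\eps\le\alpha^\eps\le F[Y^\eps-\eps,Z^\eps]+\eps.
\end{equation}
Suppose that one exists for every $\eps\in(0,1]$. By (H3), the processes $Y^{\eps,\pm}_t=Y_t^\eps\pm\eps(1+T-t)$ are a tame supersolution and a tame subsolution, and $Y_T^{\eps,-}\le\xi\le Y_T^{\eps,+}$. Proposition \ref{comp} gives $Y^{\eps,-}\le Y^{\eps',+}$ for all $\eps,\eps'$. Hence $Y^\eps$ converges uniformly to a process $Y$ with $Y^{\eps,-}\le Y\le Y^{\eps,+}$. By \eqref{epssol} and (H2), Lemma \ref{closed} applies. So $Y$ is a solution, and \eqref{sand} holds.

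We now construct a $2\eps$-solution for each $\eps>0$. Let $\varrho$ and $\varrho_d$ be smooth probability densities supported in the unit balls of $\R$ and $\R^d$.

\emph{Step 3: case (i).} Let $L$ correspond to $\eps$ in (A). Define $F_1$ entry by entry by
\[
F_1(t,\omega,y,z)=\inf_{\omega'}\big\{F(t,\omega',y,z)+c_G^{-1}L(1+|z|)\|\omega-\omega'\|_t\big\}.
\]
The infimum can be taken over a countable dense set, so $F_1$ is measurable. It is $L(1+|z|)$-Lipschitz in $\omega$, and $|F_1-F|\le\eps$. In the same way we find a bounded Lipschitz $\zeta$ with $|\zeta-\xi|\le\eps$.

For $N\ge1$, let $\pi_N$ be the projection onto $\{|z|\le N\}$. Choose $r\in(0,1]$ such that $|F(t,y,z)-F(t,y,z')|\le\eps$ whenever $|z|\le N$ and $|z-z'|\le r$. Put
\[
\Phi(t,y,z)=\iint F_1(t,y-\eps x,\pi_Nz-rw)\,\varrho(x)\varrho_d(w)\,dx\,dw.
\]
This generator is bounded, Lipschitz in $(y,z)$, and $2L(1+|z|\wedge N)$-Lipschitz in $\omega$. Write $F_1=F+(F_1-F)$ in the integral. The first term contributes a nonincreasing function of $y$ to $\Phi^a$. The second contributes a function whose $y$-derivative is at most $\int|\varrho'|$.

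Thus Proposition \ref{grad} applies to $(\zeta,\Phi)$ with a constant independent of $N$ and $r$, and gives $|Z|\le N_0$. Take $N\ge N_0$. By (H3), for $|z|\le N$,
\begin{equation}\label{squeeze}
F^a(t,y+\eps,z)-2\eps\le\Phi^a(t,y,z)\le F^a(t,y-\eps,z)+2\eps.
\end{equation}
So the solution with data $(\zeta,\Phi)$ is a $2\eps$-solution with bounded $Z$.

\emph{Step 4: case (ii).} The homeomorphism $\Psi(z)=(1+|z|)z$ of $\R^d$ satisfies
\[
\tfrac12(1+|z|+|z'|)|z-z'|\le|\Psi(z)-\Psi(z')|\le(1+|z|+|z'|)|z-z'|.
\]
Put $\tilde F(t,y,p)=F(t,y,\Psi^{-1}(p))$. By (B), $|\tilde F(t,y,p)-\tilde F(t,y,p')|\le2\eps$ whenever $|p-p'|\le r:=1\wedge(\eps/2L)$. Define
\[
\Phi(t,y,z)=\iint\tilde F(t,y-\eps x,\Psi(z)-rw)\,\varrho(x)\varrho_d(w)\,dx\,dw.
\]
Then (H3) holds for $\Phi$, and \eqref{squeeze} holds for all $z$. By equicontinuity, Riemann sums for the integral converge uniformly in $(t,\omega)$, so (H1) holds too. The first two bounds in \eqref{reg} follow from (H2). As a function of $p=\Psi(z)$, the generator $\Phi$ is Lipschitz with constant $2\eps r^{-1}\int|\nabla\varrho_d|$, which gives the third bound. The solution provided by Proposition \ref{rough} is therefore a $2\eps$-solution.
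\end{proof}

\begin{remark}
For existence and uniqueness on finite horizon, (H3) can be relaxed to $F^a(t,y,z)-F^a(t,y',z)\le\kappa(y-y')$ for $y\ge y'$. Indeed, by (F3), the change of variable $Y_t\mapsto e^{\kappa t}Y_t$ leads to the generator $e^{\kappa t}F(t,e^{-\kappa t}y,e^{-\kappa t}z)-(\kappa y,0)$, which satisfies (H3). Thus Theorem \ref{finite} also extends the well-posedness theorem of \cite{HLS}.
\end{remark}

\section{Quadratic $G$-BSDEs on the infinite horizon}\label{s5}

We add a dissipativity condition and a barrier condition.

\begin{assumption}\label{D}
The following inequalities hold for all $(t,\omega)$.
\begin{enumerate}
\item[(D1)] For all $r,R>0$ there is a locally integrable function $\mu=\mu_{r,R}\ge0$ with $\int_0^\infty\mu(t)dt=\infty$ such that
\[
F^a(t,y,z)-F^a(t,y',z)\le-\mu(t)
\]
for all $a\in\Gamma$, $z\in\R^d$, and $y,y'\in[-R,R]$ with $y-y'\ge r$.
\item[(D2)] There are $M\ge0$ and a locally bounded integrable function $\beta\ge0$ such that
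\[
f(t,M,0)+2G(g(t,M,0))\le\beta(t),\qquad f(t,-M,0)+2G(g(t,-M,0))\ge-\beta(t).
\]
\end{enumerate}
\end{assumption}

\begin{remark}
The dissipativity condition of \cite{LSW} states that $F^a(t,y,z)-F^a(t,y',z)\le-\mu_0(y-y')$ for $y\ge y'$ and $a\in\Gamma$, with a constant $\mu_0>0$. It implies (H3), and (D1) with $\mu\equiv\mu_0r$. When $F(\cdot,0,0)$ is bounded, it also implies (D2) with $\beta=0$ and $M=\sup|F(\cdot,0,0)|/\mu_0$. The other hypotheses of \cite{LSW} imply (H1), (H2), and both (A) and (B). So each alternative in Theorem \ref{main} contains the main theorem of \cite{LSW}.
\end{remark}

\subsection{Comparison, existence and uniqueness}

In this subsection, Assumptions \ref{H} and \ref{D} hold, together with (A) or (B). Put $w(t)=M+\int_t^\infty\beta(s)ds$. As in \cite{BH,HW,LSW}, we approximate by the solutions $Y^T$ on $[0,T]$ with data $(0,F)$. They exist by Theorem \ref{finite}.

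\begin{lemma}\label{forget}
We have $|Y^T|\le w$ on $[0,T]$. Let $R>w(0)$ and $r>0$, and put
\[
v_T(t)=\max\Big\{r,\ 2R-\int_t^T\mu_{r,R}(s)\,ds\Big\}.
\]
If $Y^1$ is a subsolution and $Y^2$ a supersolution on $[0,T]$, both bounded by $R$, then
\[
Y^1-Y^T\le v_T,\qquad Y^T-Y^2\le v_T.
\]
\end{lemma}

\begin{proof}
The triple $(w,0,0)$ has driver $\beta\ge F[M,0]\ge F[w,0]$, so it is a tame supersolution. Put $\eta_s=g(s,-M,0)$ and $K^*=\int_0^\cdot(\tr[a_s\eta_s]-2G(\eta_s))ds$. By (F3), $(-w,0,K^*)$ is a triple. By (D2) its driver satisfies
\[
-\beta+\tr[a\eta]-2G(\eta)\le F[-M,0]\le F[-w,0].
\]
So it is a tame subsolution, and Proposition \ref{comp} gives $|Y^T|\le w$.

Since $0\le v_T'\le\mu_{r,R}$ and $v_T\ge r$, the function $v_T$ satisfies \eqref{v}. Also $v_T(T)\ge2R$. For $0<\delta<R-w(0)$, let $Y^\pm$ be the tame processes attached to $Y^T$ by \eqref{sand}. They are bounded by $R$. Proposition \ref{comp} gives $Y^1-Y^+\le v_T$ and $Y^--Y^2\le v_T$. Let $\delta\to0$.
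\end{proof}

\begin{theorem}\label{infcomp}
Let $Y^1$ and $Y^2$ be bounded on $[0,\infty)$. Suppose that on every interval $[0,T]$, $Y^1$ is a subsolution and $Y^2$ is a supersolution for $F$. Then $Y^1\le Y^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{forget}, $Y_t^1-Y_t^2\le2v_T(t)$. For fixed $t$ and large $T$, we have $v_T(t)=r$. Let $r\to0$.
\end{proof}

In particular, let $F_1,F_2$ satisfy (H2) and $f_1-f_2+2G(g_1-g_2)\le0$. Then their bounded solutions are ordered, provided one of the two generators satisfies the hypotheses of this subsection.

We can now prove the main result.

\begin{theorem}\label{main}
Let Assumptions \ref{H} and \ref{D} hold, and let $F$ satisfy (A) or (B). Then \eqref{eq} has a unique solution $(Y,Z,K)\in\mathfrak S_G^2(0,\infty)$ with $Y$ bounded. It satisfies $|Y_t|\le M+\int_t^\infty\beta(s)ds$. Moreover, for all $R>w(0)$, $r>0$ and $t\le T$,
\begin{equation}\label{rate}
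|Y_t-Y_t^T|\le\max\Big\{r,\ 2R-\int_t^T\mu_{r,R}(s)\,ds\Big\}\quad\text{q.s.}
\end{equation}
\end{theorem}

\begin{proof}
Theorem \ref{infcomp} gives uniqueness of $Y$, and hence of $Z$ and $K$.

For $S\ge T$, the process $Y^S$ is both a subsolution and a supersolution on $[0,T]$. So $|Y^S-Y^T|\le v_T$ there, by Lemma \ref{forget}. Given $T_0$ and $r$, we have $v_T=r$ on $[0,T_0]$ for all large $T$. Therefore $(Y^n)_{n\in\mathbb N}$ converges uniformly on every $[0,T_0]$, and thus in $\SG(0,T_0)$. The limit $Y$ satisfies $|Y|\le w$ and \eqref{rate}.

By Lemma \ref{closed}, $Y$ is the first component of a solution on each $[0,T_0]$. The corresponding processes $Z$ and $K$ are determined by $Y$, so they are consistent as $T_0$ varies. They give the required solution.
\end{proof}

\subsection{Examples and the role of the assumptions}

\begin{example}
Take $g=0$.
\begin{enumerate}
\item[(i)] The generator
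\[
f=-y^3+(1+|z|)\cos B_t^1+\sqrt{|z|}+|z|^2\sin(e^{|z|})
\]
satisfies Assumptions \ref{H} and \ref{D} and condition (A). It violates (B), and each of (a), (b), (c).
\item[(ii)] Let $\theta,\theta'$ be any bounded processes that belong to $\HG(0,T)$ for all $T$. The generator
\[
f=\frac{\theta_t-y}{1+t}+(\theta_t'-y)|z|^2+\sqrt{|z|}
\]
satisfies Assumptions \ref{H} and \ref{D} and condition (B). In general it violates (A).
\end{enumerate}
\end{example}

\begin{remark}
Neither part of Assumption \ref{D} can be omitted. Let $g=0$. If $f=-\mu(t)y$ with $\mu>0$ bounded and integrable, then $c\exp(\int_0^t\mu\,ds)$ is a bounded solution for every $c\in\R$. So the divergence in (D1) is needed. The generator $f=e^{-y}$ satisfies all hypotheses except (D2). It admits no bounded solution, since such a solution would satisfy $Y_0=\hE[Y_T+\int_0^Te^{-Y_s}ds]\to\infty$.
\end{remark}

Finally we show that (A) and (B) cannot both be dropped, even in the linear case $\us=\bar\sigma$.

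\begin{theorem}\label{counter}
For every non-degenerate $G$ there is a generator of the form $F(t,y,z)=(-y,0)+F_0(t,z)$ with the following properties. It satisfies Assumptions \ref{H} and \ref{D}. It is Lipschitz in $z$ on bounded sets, uniformly in $(t,\omega)$. Equation \eqref{eq} has two distinct bounded solutions.
\end{theorem}

\begin{proof}
We take $d=1$. For $d>1$, use the first coordinates of $B$ and $z$, and the entry $g^{11}$.

\emph{Step 1: a bounded martingale whose integrand is large near $0$.} We choose numbers $\frac14\ge\delta_1\ge\delta_2\ge\dots>0$ recursively. Put
\[
\zeta_0(x)=(1-x^2)^+,\qquad b_n(x)=(2-|x|/\delta_n)^+\wedge1,\qquad\zeta_n=\zeta_{n-1}+b_n.
\]
Let $X^n$ solve the Lipschitz $G$-SDE $X^n=\int_0^\cdot\zeta_n(X^n)dB$ (see \cite{P}), and put $Z^n=\zeta_n(X^n)$. Since $\zeta_n$ vanishes outside $(-1,1)$, we have $|X^n|\le1$. By Tanaka's formula, every local time of $X^n$ has expectation at most $1$ under each $P\in\cP$. As $\zeta_n\ge\frac34$ on the support of $b_n$, the occupation formula gives
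\[
\hE\Big[\int_0^\infty b_n(X_s^n)^2ds\Big]\le8\us^{-2}\delta_n.
\]
We also have $|Z^n-Z^{n-1}|\le\operatorname{Lip}(\zeta_{n-1})|X^n-X^{n-1}|+b_n(X^n)$. By Gronwall's lemma,
\[
\hE\Big[\int_0^n|Z^n-Z^{n-1}|^2ds\Big]\le C_n\delta_n,
\]
where $C_n$ does not depend on $\delta_n$. Choose $\delta_n$ so that $C_n\delta_n\le4^{-n}$. Then, for all $T$, $Z^n\to Z$ in $\HG(0,T)$ and $X^n\to X=\int_0^\cdot Z\,dB$ in $\SG(0,T)$.

Since $Z^n\ge\zeta_j(X^n)$ for $n\ge j$, the pair $(X,Z)$ lies a.e.\ in the closed set
\[
\Sigma=\{(x,\zeta):|x|\le1,\ \zeta\ge\zeta_j(x)\text{ for all }j\}.
\]
On $\Sigma$ we have $\zeta\ge1-x^2$, and $\zeta<j$ implies $|x|>\delta_j$. In particular $x\ne0$.

\emph{Step 2: the generator.} In the following definition, replace $(X,Z)$ by $(1,0)$ on the null set where it lies outside $\Sigma$. Put $Z'=(1-X/2)Z$ and
\[
\varphi_t(z)=\Big(1-\frac{4|z-Z_t'|}{|X_t|Z_t}\Big)^+,
\]
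with $\varphi_t=0$ if $Z_t=0$. Define
\[
f(t,y,z)=X_t-y+\tfrac14(1-X_t^2)\varphi_t(z),\qquad g(t,y,z)=\tfrac14Z_t^2\varphi_t(z).
\]
If $\varphi_t(z)\ne0$, then $z\ge Z_t/4>0$. Hence $0\le g\le4z^2$ and $\varphi_t(0)=0$.

For an integer $N\ge1$, the function $\varphi_t$ vanishes on $[-N,N]$ unless $Z_t\le4N$. In that case $|X_t|>\delta_{4N+1}$, and the Lipschitz constants of $f$ and $g$ in $z$ are at most $1/|X_t|$ and $Z_t/|X_t|$. This proves the local Lipschitz property and (H2).

For fixed $(y,z)$, both $f$ and $g$ are bounded continuous functions of $(X_t,Z_t)\in\Sigma$. Continuity at $Z_t=0$ follows from $1-X_t^2\le Z_t$. Tietze's theorem and (F4) give (H1). Conditions (H3) and (D1) are clear, and (D2) holds with $M=1$ and $\beta=0$.

\emph{Step 3: two solutions.} Since $\varphi_t(Z_t)=0$, the triple $(X,Z,0)$ solves \eqref{eq}. Put $Y'=X+\frac14(1-X^2)$. By It\^o's formula,
\[
dY'=Z'\,dB-\tfrac14Z^2\,d\langle B\rangle.
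\]
If $Z_t>0$ then $\varphi_t(Z_t')=1$, and if $Z_t=0$ then $X_t^2=1$. In both cases $f(t,Y_t',Z_t')=0$ and $g(t,Y_t',Z_t')=\frac14Z_t^2$. So $(Y',Z',0)$ is also a bounded solution of \eqref{eq}, and $Y_0'=\frac14\ne0=X_0$.
\end{proof}

Theorem \ref{counter} concerns uniqueness. We do not know whether existence holds under Assumptions \ref{H} and \ref{D} alone.

\end{document}
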